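\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hscale=0.8,vscale=0.8]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*)}}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{setup}[definition]{}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{inttheorem}{Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lf}{\mathbf{L}}
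\newcommand{\toto}{\rightrightarrows}
\newcommand{\ri}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\Evol}{Evol}

\begin{document}

\title{Lie groups of bisections for arbitrary Lie groupoids\\ and Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the bisections of every locally convex Lie groupoid over a $\sigma$-compact finite-dimensional base form a locally convex Lie group. No local addition, metrisability or compactness is required. We then dispense with the groupoid as well: the compactly supported sections of every Lie algebroid of finite rank, integrable or not, form the Lie algebra of a regular Lie group. This answers a question of Schmeding and Wockel. We also prove regularity theorems over non-compact bases, and show that regular vertex groups do not force the bisections to be regular.
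\end{abstract}

\tableofcontents

\section*{Introduction}

Bisections turn a Lie groupoid into an infinite-dimensional group, and sections turn a Lie algebroid into an infinite-dimensional Lie algebra. This paper is about two existence problems raised by these constructions. When is the group a Lie group, and when does the Lie algebra belong to a Lie group? We show that the first is always the case, and that the second is always the case in finite rank.

The starting point is the work of Schmeding and Wockel \cite{SW15}, which was preceded by a construction of Rybicki in the convenient setting \cite{Ry}. Their main theorem makes the bisections of a locally convex Lie groupoid $G\toto M$ into a Lie group under three hypotheses: $M$ is compact, $G$ is locally metrisable, and $G$ has a local addition adapted to the source map. For finite-dimensional $G$, compactness was removed by Amiri and Schmeding \cite{AmS}, and the Lie algebra was computed in \cite{Sch}. The latter paper records the case of infinite-dimensional $G$ over a non-compact base as a conjecture. It leaves regularity over a non-compact base open even in finite dimensions. Local additions also underlie the general constructions of manifolds of mappings in \cite{AGS,GS}; see \cite{KS} for their existence in the Banach case.

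It follows from \cite{SW15} that the sections of an integrable Lie algebroid over a compact manifold form the Lie algebra of a Lie group. The authors ask whether the sections of a non-integrable Lie algebroid must fail to do so. For the algebroid of a closed $2$-form, this problem is expressed in terms of a period group in \cite{SW16}. Nair and Romeo \cite{NR} recently showed that the bisections of a local Lie groupoid form a local Lie group, under the three hypotheses above. They embed it in a Lie group when the local groupoid is globalisable.

We now state our results. Throughout, $M$ is a $\sigma$-compact finite-dimensional manifold. We write $\Bis(\cG)$ for the bisections of a Lie groupoid $\cG$, $\Lf(\cG)$ for its Lie algebroid, and $\Gamma_c$ for compactly supported sections. The first result removes all three hypotheses from the main theorem of \cite{SW15} (Theorem \ref{thm:group} and Proposition \ref{prop:LA}).

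\begin{inttheorem}\label{A}
Let $\cG=(G\toto M)$ be any locally convex Lie groupoid. Then $\Bis(\cG)$ is a locally convex Lie group which acts smoothly on $G$. Its Lie algebra is $\Gamma_c(\Lf(\cG))$ with the negative of the algebroid bracket. If $M$ is compact, then $C^\infty(M,G)$ is a manifold satisfying the exponential law, and $\Bis(\cG)$ is a split submanifold of it.
\end{inttheorem}

The new ingredient is a tubular neighbourhood theorem which does not use an inverse function theorem. It also shows that $C^\infty(M,N)$ is a manifold for every locally convex manifold $N$.

The second result shows that in finite rank the Lie group exists even when the groupoid does not (Theorem \ref{thm:lie3} and Corollary \ref{cor:functor}). Recall that a Lie group $H$ is \emph{$C^k$-regular} if every $C^k$-curve $\gamma\colon[0,1]\to\Lf(H)$ is the right logarithmic derivative of a $C^{k+1}$-curve $\Evol(\gamma)$ starting at $1$, and $\evol\colon\gamma\mapsto\Evol(\gamma)(1)$ is smooth on $C^k([0,1],\Lf(H))$. The condition is strongest for $k=0$. For $k=\infty$ it is Milnor's \emph{regularity} \cite{Mil}.

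\begin{inttheorem}\label{B}
Let $A\to M$ be any Lie algebroid of finite rank. Then there is a connected, simply connected, $C^0$-regular Lie group $\Bis(A)$ whose Lie algebra is $\Gamma_c(A)$ with the negative of the algebroid bracket. It is locally isomorphic to the local Lie group of bisections of any local Lie groupoid integrating $A$.
\end{inttheorem}

The sign is immaterial, because $X\mapsto -X$ intertwines the two brackets. So the question of \cite{SW15} has a negative answer for \emph{every} non-integrable Lie algebroid. The assumption of finite rank cannot be omitted, even if $M$ is a point, since there are Banach--Lie algebras without a Lie group \cite{EK}.

As in the work of van Est and Korthagen \cite{EK}, the obstruction to Theorem \ref{B} consists of central periods. We prove that these always vanish. The idea comes from the arguments of Hopf for $H$-spaces and of Gottlieb for evaluation subgroups \cite{Got}: a non-zero period would produce a cohomology class of degree two none of whose powers vanishes. This is impossible in finite rank.

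The last result concerns the regularity of the groups in Theorem \ref{A} (Theorems \ref{thm:reg} and \ref{thm:nonreg}).

\begin{inttheorem}\label{C}
\begin{enumerate}
\item If $G$ is a Banach manifold, then $\Bis(\cG)$ is $C^0$-regular.
\item If $\cG$ is locally trivial with $C^k$-regular vertex groups, then $\Bis(\cG)$ is $C^k$-regular. Here $k\in\N_0$, or $k=\infty$ and $M$ is compact.
\item There is a Lie groupoid over the circle, modelled on a complete space, whose vertex groups are all nilpotent and $C^0$-regular, but whose group of bisections is not regular.
\end{enumerate}
\end{inttheorem}

For compact $M$, part a) is proved in \cite{SW15}, and so is part b) if the vertex groups are also locally exponential. Part c) uses graded nil algebras, an idea which we take from the counterexample of Han and Saluta to Milnor's regularity problem \cite{HS}.

\section{Lie groupoids, local Lie groupoids and Lie algebroids}

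This section fixes the notation, which follows \cite{Mac,SW15}. The analytic tools are collected in Appendix \ref{app}.

\begin{setup}
Manifolds are Hausdorff, without boundary, and modelled on Hausdorff locally convex spaces, which need not be complete or metrisable. Smoothness is meant in the sense of Bastiani \cite{Mil,Ne}. A smooth map $p\colon N\to M$ is a \emph{submersion} if it is locally a projection $U\times V\to U$, with $U$ open in $M$ and $V$ open in a locally convex space. Then $T^pN=\ker Tp$ is a vector bundle. We write $\Gamma(p)$ for the set of smooth sections of $p$.
\end{setup}

\begin{setup}
A \emph{locally convex Lie groupoid} $\cG=(G\toto M)$ is a groupoid with a manifold of arrows $G$, whose source $\alpha$ and target $\beta$ are submersions, and whose multiplication, inversion and unit map $1$ are smooth. Its group of bisections is
\[
\Bis(\cG)=\{\sigma\in\Gamma(\alpha)\mid \beta\circ\sigma\in\Diff(M)\},
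\]
with the operations
\begin{equation}\label{eq:ops}
(\sigma\star\sigma')(x)=\sigma(\beta(\sigma'(x)))\,\sigma'(x),\qquad
\sigma^{-1}(x)=\sigma((\beta\circ\sigma)^{-1}(x))^{-1}.
\end{equation}
The Lie algebroid $\Lf(\cG)$ is the bundle $1^*T^\alpha G$ with anchor $a=T\beta$. A section $X$ extends by right translation to the vector field $\ri X(g)=TR_g(X(\beta(g)))$. The bracket is defined by $\ri{[X,Y]}=[\ri X,\ri Y]$. In this paper, the bracket of two sections always means the algebroid bracket.
\end{setup}

\begin{setup}\label{set:local}
A \emph{local Lie groupoid} consists of the same data, except that multiplication and inversion need only be defined near the units, and each axiom need only hold near the units. Our local Lie groupoids are finite-dimensional. Bisections and the Lie algebroid are defined as above. Every Lie algebroid of finite rank is the Lie algebroid of a local Lie groupoid \cite[Corollary 5.1]{CF}, whose arrows can be taken to form an open neighbourhood of the zero section \cite{CMS}.

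Similarly, a \emph{local Lie group} is a locally convex manifold with a base point $1$ and with a smooth multiplication and inversion which are defined, and satisfy the group axioms, near $1$.
\end{setup}

\begin{setup}\label{set:flow}
Let $A\to M$ be a Lie algebroid of finite rank. The algebra $\Omega(A)=\Gamma(\Lambda A^*)$ carries the differential $d$, the contractions $i_X$ and the Lie derivatives $L_X=di_X+i_Xd$. They satisfy $[L_X,i_Y]=i_{[X,Y]}$ and $[L_X,L_Y]=L_{[X,Y]}$.

Regard $1$-forms as fibrewise linear functions on $A$. Then $L_X$ defines a linear vector field $\widetilde X$ on $A$ which covers $a(X)$, and $X\mapsto\widetilde X$ preserves brackets. Let $\xi\colon[0,1]\to\Gamma_c(A)$ be smooth. The supports of the $\xi(t)$ lie in one compact set, so the flow $\Phi_t$ of $\widetilde{\xi(t)}$ exists for all $t\in[0,1]$. We call it the \emph{flow of $\xi$} (cf.\ \cite[Appendix A]{CF}). It consists of vector bundle automorphisms which cover the flow of $a(\xi(t))$, and it satisfies
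\[
\partial_t\Phi_t^*=\Phi_t^*L_{\xi(t)}\quad\text{on }\Omega(A).
\]
Differentiating $\Phi_t^*d(\Phi_t^*)^{-1}$ shows that $\Phi_t^*$ commutes with $d$.

If $a(z)=0$, then $\ad z=[z,\cdot\,]$ is a bundle endomorphism, and the flow of $\widetilde z$ is $\exp(-t\ad z)$. We call $z$ \emph{central} if $a(z)=0$ and $\ad z=0$. In that case $L_z=0$. Moreover, differentiating $\Phi_t^*i_z(\Phi_t^*)^{-1}$ shows that every $\Phi_t^*$ commutes with $i_z$, that is, $\Phi_t$ preserves the section $z$.
\end{setup}

\begin{example}\label{ex:AM}
A closed $2$-form $\omega$ on a connected manifold $M$ defines a Lie algebroid $A_\omega=TM\oplus\R$ with bracket
\[
[(X,f),(Y,g)]=([X,Y],\,Xg-Yf+\omega(X,Y)).
\]
It comes from a Lie groupoid if and only if the integrals of $\omega$ over $2$-spheres form a discrete subgroup of $\R$ (see \cite{CF}). This fails for $M=S^2\times S^2$ and $\omega=\pr_1^*\omega_0+\sqrt2\,\pr_2^*\omega_0$, where $\omega_0$ is an area form.
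\end{example}

\section{The Lie group structure without local additions}

To obtain a chart around a section, one only has to linearise the submersion along that section. We show that this is always possible.

\begin{definition}
Let $p\colon N\to M$ be a submersion and $\sigma\in\Gamma(p)$. A \emph{tubular neighbourhood} of $\sigma$ is a diffeomorphism $\tau\colon W\to O$ from an open neighbourhood $W$ of the zero section of a vector bundle $\pi\colon E\to M$ onto an open set $O\subseteq N$, such that $p\circ\tau=\pi$ and $\tau(0_x)=\sigma(x)$. It is \emph{normalised} if $E=\sigma^*T^pN$ and $\frac{d}{dt}\big|_{t=0}\tau(tv)=v$ for all $v\in E$.
\end{definition}

The usual way to glue local tubular neighbourhoods is to average them and apply the inverse function theorem, which is not available here. We use instead the rescaling familiar from the uniqueness proof for tubular neighbourhoods \cite[Chapter 4]{Hi}. Its advantage is that it comes with an explicit inverse.

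\begin{lemma}\label{lem:rescale}
Let $\varphi\colon W_1\to W_2$ be a diffeomorphism over $U$ between open neighbourhoods of the zero section of a vector bundle $E\to U$. Assume that $\varphi(0_x)=0_x$ and $\frac{d}{dt}\big|_{t=0}\varphi(tv)=v$ for all $x$ and $v$. For smooth $\lambda\colon U\to\R$ put $W_j^\lambda=\{v\in E_x\mid x\in U,\ \lambda(x)v\in W_j\}$ and
\[
\varphi^\lambda(v)=\begin{cases}\lambda(x)^{-1}\varphi(\lambda(x)v)&\text{if }\lambda(x)\ne0,\\ v&\text{if }\lambda(x)=0.\end{cases}
\]
Then $\varphi^\lambda\colon W_1^\lambda\to W_2^\lambda$ is a diffeomorphism with the same properties as $\varphi$.
\end{lemma}

\begin{proof}
For a smooth map $g$ between open subsets of locally convex spaces, put $g^{[1]}(y,u,t)=t^{-1}(g(y+tu)-g(y))$ for $t\neq0$ and $g^{[1]}(y,u,0)=dg(y,u)$. This map is smooth on the open set where it is defined \cite[Proposition 7.4]{BGN}. In a bundle chart write $\varphi(x,v)=(x,g(x,v))$. Then
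\[
\varphi^\lambda(x,v)=\bigl(x,g^{[1]}((x,0),(0,v),\lambda(x))\bigr),
\]
so $\varphi^\lambda$ is smooth. The same holds for $(\varphi^{-1})^\lambda$, which is its inverse. The other properties are immediate in each fibre.
\end{proof}

From now on, $h\colon[0,1]\to[0,1]$ is a fixed smooth function with $h=0$ near $0$ and $h=1$ near $1$.

\begin{proposition}\label{prop:tub}
Every section $\sigma$ of a submersion $p\colon N\to M$ has a normalised tubular neighbourhood.
\end{proposition}

\begin{proof}
In a submersion chart we have $\sigma(x)=(x,f(x))$, and $(x,v)\mapsto(x,f(x)+v)$ solves the problem locally. Choose a smooth, locally finite partition of unity $(\chi_n)_{n\ge1}$ such that there is a normalised tubular neighbourhood $\tau_n$ over each $U_n=\{\chi_n>0\}$. Put $M_n=U_1\cup\dots\cup U_n$. We construct normalised tubular neighbourhoods $\tau^{(n)}$ over $M_n$, starting with $\tau^{(1)}=\tau_1$.

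Suppose that $\tau^{(n-1)}$ is given. On $M_n$ define $\lambda=h\bigl(\chi_n/(\chi_1+\dots+\chi_n)\bigr)$, and let $Z_j$ be the interior of $\{\lambda=j\}$ for $j=0,1$. Then
\[
M_n\setminus U_n\subseteq Z_0\subseteq M_{n-1},\qquad M_n\setminus M_{n-1}\subseteq Z_1\subseteq U_n.
\]
Over $M_{n-1}\cap U_n$, the map $\varphi=(\tau^{(n-1)})^{-1}\circ\tau_n$, taken on its natural domain, satisfies the assumptions of Lemma \ref{lem:rescale}. Consider the three normalised tubular neighbourhoods
\[
\tau^{(n-1)}\text{ over }Z_0,\qquad \tau^{(n-1)}\circ\varphi^\lambda\text{ over }M_{n-1}\cap U_n,\qquad \tau_n\text{ over }Z_1.
\]
The three base sets cover $M_n$, and $Z_0\cap Z_1=\emptyset$. Over $Z_0\cap U_n$ the second map equals the first. Over $Z_1\cap M_{n-1}$ it is a restriction of the third. So they define a local diffeomorphism $\tau^{(n)}$ on the union of their open domains. On each fibre, $\tau^{(n)}$ coincides with one of the three maps. Hence it is injective, and it is a normalised tubular neighbourhood over $M_n$.

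Over $M_n\setminus U_n$, the maps $\tau^{(n)}$ and $\tau^{(n-1)}$ have the same domain and the same values. By local finiteness, the sequence $\tau^{(n)}$ becomes constant over a neighbourhood of each point of $M$. Its limit is the required map.
\end{proof}

For a tubular neighbourhood $\tau\colon W\to O$ we put
\[
D_\tau=\{X\in\Gamma_c(E)\mid X(M)\subseteq W\},\qquad \tau_*\colon D_\tau\to\Gamma(p),\quad X\mapsto\tau\circ X.
\]
The set $D_\tau$ is open by Lemma \ref{lem:loc} b). For a map $f$ whose values are sections, we write $f^\wedge(y,x)=f(y)(x)$. The spaces $\cE$ and the notion of an almost local map are defined in Appendix \ref{app}.

\begin{proposition}\label{prop:sect}
For every submersion $p\colon N\to M$, the inverses of the maps $\tau_*$ form an atlas which makes $\Gamma(p)$ a manifold. It has the following properties.
\begin{enumerate}
\item The evaluation $\Gamma(p)\times M\to N$ is smooth. The tangent maps of the point evaluations $\ev_x$ identify $T_\sigma\Gamma(p)$ with $\Gamma_c(\sigma^*T^pN)$.
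\item Let $P$ be open in a space $\cE$ or in a finite product of manifolds of sections. If $f\colon P\to\Gamma(p)$ is almost local and $f^\wedge$ is smooth, then $f$ is smooth.
\item If $M$ is compact, then $\Gamma(p)$ carries the compact-open $C^\infty$-topology, and a map $f$ from any manifold to $\Gamma(p)$ is smooth if and only if $f^\wedge$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be as in b), with $P$ open in $\cE$. We claim that $f^{-1}(\tau_*(D_\tau))$ is open and that $\tau_*^{-1}\circ f$ is smooth on it. We may assume that this set contains some $X_0$. For every $X\in P$, the difference $X-X_0$ has compact support. By almost locality, $f(X)$ agrees with $f(X_0)$ outside a compact set. Therefore
\[
f^{-1}(\tau_*(D_\tau))=\{X\in P\mid f(X)(M)\subseteq O\},
\]
and the claim follows from Lemma \ref{lem:loc} b) and c).

Applied to $f=\tau'_*$ for a second tubular neighbourhood $\tau'$, the claim shows that the charts are compatible. They cover $\Gamma(p)$ by Proposition \ref{prop:tub}. Assertion a) is read off in a normalised chart, using \ref{set:facts} a). The point evaluations are continuous and separate points, so $\Gamma(p)$ is Hausdorff.

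The claim also gives b). Indeed, the charts are defined pointwise, so they preserve almost locality, and $\Gamma_c(E_1)\times\Gamma_c(E_2)=\Gamma_c(E_1\oplus E_2)$. For the same reasons, Lemma \ref{lem:loc} applies to open subsets of finite products of manifolds of sections.

If $M$ is compact, then $\tau_*(D_\tau)=\{\sigma\mid\sigma(M)\subseteq O\}$ is open in the compact-open $C^\infty$-topology, and composition with the diffeomorphism $\tau$ is a homeomorphism for this topology. If $f^\wedge$ is smooth, then $f^{-1}(\tau_*(D_\tau))$ is open by compactness of $M$, and $\tau_*^{-1}\circ f$ is smooth by \ref{set:facts} a). The converse follows from a).
\end{proof}

Taking $p=\pr_1\colon M\times N\to M$ gives the following.

\begin{corollary}\label{cor:maps}
For every locally convex manifold $N$, the set $C^\infty(M,N)$ is a manifold modelled on the spaces $\Gamma_c(f^*TN)$. If $M$ is compact, it carries the compact-open $C^\infty$-topology and satisfies the exponential law.
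\end{corollary}

If $N$ has a local addition $\Sigma$, then the map which sends $v\in T_{f(x)}N$ to $(x,\Sigma(v))$ is a tubular neighbourhood of the graph of $f$. So in this case we recover the manifolds of \cite{Mic,SW15}. In particular, $\Diff(M)$ is open in $C^\infty(M,M)$ and is a Lie group \cite[Corollary 5.7 and Theorem 11.11]{Mic}.

\begin{theorem}\label{thm:group}
Let $\cG=(G\toto M)$ be a locally convex Lie groupoid. Then $\Bis(\cG)$ is open in $\Gamma(\alpha)$ and is a Lie group modelled on $\Gamma_c(\Lf(\cG))$. Its action $(\sigma,g)\mapsto\sigma(\beta(g))g$ on $G$ is smooth. If $M$ is compact, then $\Bis(\cG)$ is a split submanifold of $C^\infty(M,G)$.
\end{theorem}

\begin{proof}
The map $\Gamma(\alpha)\to C^\infty(M,M)$, $\sigma\mapsto\beta\circ\sigma$, is smooth by Proposition \ref{prop:sect} b). Hence $\Bis(\cG)$ is open. Evaluation and the inversion of $\Diff(M)$ are smooth. So the action is smooth, and the expressions in \eqref{eq:ops} are smooth in $(\sigma,\sigma',x)$ and in $(\sigma,x)$. It remains to cover the domains of the two operations by open sets on which they are almost local.

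Choose locally finite sequences of compact sets $C_i$ and $C_i'$ such that $C_i\subseteq (C_i')^\circ$ and the interiors $C_i^\circ$ cover $M$. For $f_0\in\Diff(M)$, the set
\[
\cN(f_0)=\{f\in\Diff(M)\mid f(C_i)\subseteq f_0((C_i')^\circ)\text{ for all }i\}
\]
is an open neighbourhood of $f_0$ by Lemma \ref{lem:loc} a). The sets $K_i=C_i\cup f_0(C_i')$ form a locally finite sequence. Among the pairs with $\beta\circ\sigma'\in\cN(f_0)$, the restrictions of $\sigma$ and $\sigma'$ to $K_i$ determine $(\sigma\star\sigma')|_{C_i}$. Among the $\sigma$ with $(\beta\circ\sigma)^{-1}\in\cN(f_0)$, the restriction $\sigma|_{K_i}$ determines $\sigma^{-1}|_{C_i}$. By Proposition \ref{prop:sect} b), both operations are smooth.

Now let $M$ be compact. Let $\tau\colon W\to O$, with $W\subseteq E$, be a tubular neighbourhood of $\sigma\in\Gamma(\alpha)$. Choose a Riemannian metric on $M$, a partition of unity $\lambda_1,\dots,\lambda_n$, and open sets with $\supp\lambda_j\subseteq V_j\subseteq\overline{V_j}\subseteq U_j$ such that $E$ is trivial over $U_j$. Let $\varepsilon>0$ be smaller than the injectivity radius and than each distance from $V_j$ to $M\setminus U_j$. For $u\in T_xM$ with $|u|<\varepsilon$ put
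\[
y_j=\exp_x\bigl((\lambda_1+\dots+\lambda_j)(x)\,u\bigr),\qquad 0\le j\le n.
\]
Identify $E_{y_{j-1}}$ with $E_{y_j}$ through the $j$-th trivialisation if $x\in V_j$, and through the identity if $x\notin\supp\lambda_j$. These rules agree where both apply. Composing gives linear isomorphisms $\Theta_u\colon E_x\to E_{\exp_xu}$ with $\Theta_0=\id$, such that $\Theta_uv$ and $\Theta_u^{-1}v$ are smooth in $(u,v)$. Thus
\[
(u,v)\mapsto(x,\tau(\Theta_uv))
\]
is a tubular neighbourhood of the graph of $\sigma$ in $M\times G$, defined on an open subset of $TM\oplus E$. We have $\alpha(\tau(\Theta_uv))=\exp_xu$, which equals $x$ exactly when $u=0$. In the associated chart of $C^\infty(M,G)$, the set $\Gamma(\alpha)$ therefore corresponds to the summand $\Gamma(E)$ of $\Gamma(TM)\oplus\Gamma(E)$.
\end{proof}

\begin{remark}\label{rem:localgroup}
If $\cG$ is a local Lie groupoid, the same proof shows that $\Bis(\cG)$ is a local Lie group (cf.\ \cite{NR} for compact $M$). Indeed, an operation is defined, or a group axiom holds, as soon as a certain section stays in an open neighbourhood of the units. For the product this section is $x\mapsto(\sigma(\beta(\sigma'(x))),\sigma'(x))$, and for associativity it is the analogous section of composable triples. Near $1$ these sections depend on the bisections in an almost local way, as in the proof above. By Lemma \ref{lem:loc} b), each of the finitely many conditions holds for all bisections near $1$.
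\end{remark}

\section{The Lie algebra of sections and its integration}

We first compute the Lie algebra, by the method of \cite{Mil,SW15}. Then we enlarge the local Lie group of Remark \ref{rem:localgroup} to a global one. We write $X^\rho$ for the right-invariant vector field with value $X$ at $1$.

\begin{proposition}\label{prop:LA}
Let $\cG$ be a locally convex Lie groupoid or a local Lie groupoid. For $X,Y\in T_1\Bis(\cG)=\Gamma_c(\Lf(\cG))$ and $x\in M$ we have
\begin{equation}\label{eq:related}
T\ev_x\circ X^\rho=\ri X\circ\ev_x\qquad\text{and}\qquad[X^\rho,Y^\rho]=[X,Y]^\rho.
\end{equation}
In the local case this holds on a fixed neighbourhood of $1$. Hence the Lie algebra of $\Bis(\cG)$ is $\Gamma_c(\Lf(\cG))$ with the negative of the algebroid bracket.
\end{proposition}

\begin{proof}
Let $c$ be a curve with $c(0)=1$ and $c'(0)=X$. Differentiating $(c(t)\star\sigma)(x)=c(t)(\beta(\sigma(x)))\,\sigma(x)$ gives the first identity. It implies that $[X^\rho,Y^\rho]$ and $[X,Y]^\rho$ are both $\ev_x$-related to $[\ri X,\ri Y]$. The maps $T\ev_x$ separate tangent vectors, so the second identity follows. The bracket of the Lie algebra is defined by left-invariant vector fields, which reverses the sign.
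\end{proof}

For the rest of this section, $A\to M$ is a Lie algebroid of finite rank and $\cG$ is a local Lie groupoid with $\Lf(\cG)=A$.

\begin{setup}\label{set:paths}
We define an abstract group $\Pi$ by the path method of \cite{DK,CF}. (Paths of sections are also used in \cite{JV}, where homotopies are taken relative to a point of $M$.) A \emph{path} is a smooth map $\xi\colon[0,1]\to\Gamma_c(A)$ which vanishes near $0$ and $1$. A \emph{homotopy} from $\xi(0,\cdot)$ to $\xi(1,\cdot)$ is a pair of smooth maps $\xi,\eta\colon[0,1]^2\to\Gamma_c(A)$ in the variables $(s,t)$, which vanish for $t$ near $0$ and $1$ and satisfy
\begin{equation}\label{eq:MC}
\partial_s\xi-\partial_t\eta=[\xi,\eta].
\end{equation}
This is the Maurer--Cartan equation for the $1$-form $\eta\,ds+\xi\,dt$, so it is preserved by smooth pullbacks. Homotopies can thus be reversed, made stationary for $s$ near $0$ and $1$, and glued. Let $\Pi$ be the set of homotopy classes of paths.

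Define $[\xi_1][\xi_2]$ as the class of the path which equals $2\xi_2(2t)$ for $t\le\frac12$ and $2\xi_1(2t-1)$ for $t\ge\frac12$. This is well defined, because homotopies can be concatenated in the same way. Suppose that $f_0,f_1\colon[0,1]\to[0,1]$ are smooth, agree on $\{0,1\}$, and map this set to itself. Pulling $\xi\,dt$ back along $(1-s)f_0(t)+sf_1(t)$ gives a homotopy from $f_0^*(\xi\,dt)$ to $f_1^*(\xi\,dt)$. As for the fundamental group, these reparametrisations show that $\Pi$ is a group with unit $[0]$.
\end{setup}

\begin{lemma}\label{lem:flow}
Let $(\xi,\eta)$ be a homotopy, and let $t\mapsto\Phi_{s,t}$ be the flow of $\xi(s,\cdot)$. Then $\partial_s\Phi_{s,t}^*=\Phi_{s,t}^*L_{\eta(s,t)}$. In particular, $\Phi_{s,1}$ does not depend on $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:MC}, the vector fields $\partial_s+\widetilde\eta$ and $\partial_t+\widetilde\xi$ on $[0,1]^2\times A$ commute. The first equals $\partial_s$ along $t=0$, and it is preserved by the flow of the second. This says that $\partial_s\Phi_{s,t}=\widetilde\eta\circ\Phi_{s,t}$. Finally, $\eta(s,1)=0$.
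\end{proof}

The next statement is the vanishing of periods described in the introduction. It is proved in Section \ref{sec:proof}.

\begin{proposition}\label{prop:period}
Let $z\in\Gamma_c(A)$ be central. If the path $t\mapsto h'(t)z$ is homotopic to the zero path, then $z=0$.
\end{proposition}

To apply it we need a special chart. The estimate in the next proof is a form of the period bounding lemma, which plays a similar role in \cite{CF}.

\begin{lemma}\label{lem:exp}
The section $1$ of $\alpha$ has a normalised tubular neighbourhood $\tau\colon W\to G$, with $W\subseteq A$ fibrewise convex, which has the following property. If $v\in W\cap A_x$ and $\beta(\tau(v))=x$, then $a(v)=0$, and for all $t\in[0,1]$ we have
\[
\beta(\tau(tv))=x,\qquad \tfrac{d}{dt}\tau(tv)=TR_{\tau(tv)}(v).
\]
\end{lemma}

\begin{proof}
Choose a linear connection $\nabla$ and a fibre metric on $A$. For $v\in A_x$, consider curves $g(t)\in G$ and $b(t)\in A_{y(t)}$, where $y=\beta\circ g$, such that $b$ is parallel along $y$ and
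\[
g'=TR_g(b),\qquad g(0)=1_x,\qquad b(0)=v.
\]
Then $y'=a(b)$, and $(g,b)$ is an integral curve of a smooth vector field defined near the units in $\beta^*A$. For $v$ near the zero section it exists on $[0,1]$, and we put $\tau(v)=g(1)$. Rescaling time gives $\tau(tv)=g(t)$. By the finite-dimensional inverse function theorem, $\tau$ is a normalised tubular neighbourhood on $W=\{v\in A_x\mid x\in M,\ |v|<\varepsilon(x)\}$, if the continuous function $\varepsilon>0$ is small enough.

Fix $x_0\in M$ and a compact neighbourhood $K$ of $x_0$ inside a chart over which $A$ is trivial. For $x$ near $x_0$ and small $v$, the curve $y$ stays in $K$. Put $u=y'$. In coordinates we have $u=a(y)b$ and $b'=-\vartheta(y)(u)b$, where $\vartheta$ is the connection form. Hence
\[
u'=(da(y)u)\,b-a(y)\,\vartheta(y)(u)\,b,\qquad\text{so}\qquad|u'|\le C|b||u|,
\]
where $C$ depends only on $K$. For small $v$ we have $C|b|\le\frac12$ on $[0,1]$. After decreasing $\varepsilon$, such an estimate applies to every $v\in W$.

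If $y(1)=y(0)$, then $\int_0^1u\,dt=0$. Therefore $\max|u|\le\max|u'|\le\frac12\max|u|$, and $u=0$. So $y$ and $b$ are constant, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:lie3}
Some open identity neighbourhood of $\Bis(\cG)$ is isomorphic, as a local Lie group, to an open identity neighbourhood of a connected Lie group. Consequently, $\Gamma_c(A)$ is the Lie algebra of a Lie group for every Lie algebroid $A$ of finite rank.
\end{theorem}

\begin{proof}
Let $\tau$ and $\nabla$ be as in Lemma \ref{lem:exp}. For $z\in\Gamma_c(A)$, the operator $B_z=\ad z-\nabla_{a(z)}$ is $C^\infty(M)$-linear. The map $z\mapsto B_z$ is a linear differential operator, so it is continuous from $\Gamma_c(A)$ to $\Gamma_c(\End A)$. Choose a convex open zero-neighbourhood $D\subseteq D_\tau$ with two properties:
\begin{itemize}
\item $\|B_z(x)\|<1$ for all $z\in D$ and $x\in M$;
\item $\cU=\tau_*(D)$ lies in $\Bis(\cG)$, right translation trivialises $T\cU$, and \eqref{eq:related} holds on $\cU$.
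\end{itemize}
Let $\kappa$ be the $\Gamma_c(A)$-valued $1$-form on $\cU$ with $\kappa(X^\rho)=X$. For a smooth curve $c$ in $\cU$ put $\delta c=\kappa(c')$. For $\sigma=\tau\circ z$ with $z\in D$, put $c_\sigma(t)=\tau\circ(h(t)z)$. We define
\[
w\colon\cU\to\Pi,\qquad w(\sigma)=[\delta c_\sigma].
\]

\emph{Step 1: $w$ is multiplicative near $1$.} By \eqref{eq:related} we have $d\kappa(X^\rho,Y^\rho)=-[X,Y]$. So the pullback of $\kappa$ along any smooth map $[0,1]^2\to\cU$ satisfies \eqref{eq:MC}. Using convex combinations in $D$, we conclude that $[\delta c]=w(\sigma)$ for every smooth curve $c$ in $\cU$ which runs from $1$ to $\sigma$ and is constant near its ends.

For $\sigma_1,\sigma_2$ near $1$, apply this to the curve $c_{\sigma_2}$ followed by $t\mapsto c_{\sigma_1}(t)\star\sigma_2$. By associativity, $\delta(c_{\sigma_1}\star\sigma_2)=\delta c_{\sigma_1}$. Hence $w(\sigma_1\star\sigma_2)=w(\sigma_1)w(\sigma_2)$.

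\emph{Step 2: $w(\sigma)=[0]$ implies $\sigma=1$.} Write $\sigma=\tau\circ z$ and $\xi=\delta c_\sigma$, and let $\Phi_t$ be the flow of $\xi$. By Lemma \ref{lem:flow} we have $\Phi_1=\id$. By \eqref{eq:related},
\begin{equation}\label{eq:csigma}
\partial_tc_\sigma(t)(x)=\ri{\xi(t)}(c_\sigma(t)(x)).
\end{equation}
Applying $T\beta$ shows that $\beta\circ c_\sigma(t)$ is the flow of $a(\xi(t))$, which is the base map of $\Phi_t$. Therefore $\beta\circ\sigma=\id_M$.

Lemma \ref{lem:exp} now gives $a(z)=0$ and, together with \eqref{eq:csigma}, $\xi(t)=h'(t)z$. Thus $\ad z=B_z$ and $\exp(-B_z)=\Phi_1=\id$. We have
\[
0=\id-\exp(-B_z)=B_z\sum_{n\ge0}\frac{(-B_z)^n}{(n+1)!}.
\]
Since $\|B_z\|<1$, the sum differs from the identity by at most $e-2<1$ in norm, so it is invertible. Hence $B_z=0$, and $z$ is central. Proposition \ref{prop:period} gives $z=0$.

\emph{Step 3: The Lie group.} Choose a small connected symmetric open identity neighbourhood $\cV_1\subseteq\cU$. If $\sigma_1,\sigma_2\in\cV_1$ have the same image under $w$, then $w(\sigma_1\star\sigma_2^{-1})=[0]$ by Step 1, and $\sigma_1=\sigma_2$ by Step 2. So we can transport the manifold structure of $\cV_1$ to $U=w(\cV_1)$. Choose a connected symmetric open identity neighbourhood $\cV_2$ with $\cV_2\star\cV_2\subseteq\cV_1$. Let $H$ be the subgroup of $\Pi$ generated by $V=w(\cV_2)$.

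The cosets of $H$ meet the connected space $U$ in open sets, so $U\subseteq H$. The multiplication $V\times V\to U$ and the inversion $U\to U$ are smooth. Hence conjugation by an element of $V$, and therefore by any element of $H$, maps an identity neighbourhood of $U$ smoothly to $U$. These are the three hypotheses of the local description of Lie groups \cite[Theorem II.2.1]{Ne}. It provides a Lie group structure on $H$ for which an identity neighbourhood of $U$ is an open submanifold. Its identity component is the required group. The last assertion follows from \ref{set:local} and Proposition \ref{prop:LA}.
\end{proof}

\begin{example}
The algebroid $A_\omega$ over $S^2\times S^2$ from Example \ref{ex:AM} does not come from a Lie groupoid, but $\Gamma(A_\omega)$ is the Lie algebra of a Fr\'echet--Lie group. Likewise, applying the theorem to the cotangent algebroid of any Poisson manifold integrates the Koszul bracket on compactly supported $1$-forms.
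\end{example}

\section{Regularity properties of the resulting Lie groups}

In this section we prove Theorem \ref{C} and complete the proof of Theorem \ref{B}. The positive results all follow from one local statement.

\begin{proposition}\label{prop:evol}
Assume one of the following.
\begin{enumerate}
\item $\cG$ is a Banach--Lie groupoid or a local Lie groupoid, and $k=0$.
\item $\cG$ is locally trivial, that is, $(\beta,\alpha)\colon G\to M\times M$ is a surjective submersion, and its vertex groups are $C^k$-regular. Moreover, $k<\infty$ or $M$ is compact.
\end{enumerate}
Let $\cU$ be an identity neighbourhood of $\Bis(\cG)$. Then, on some open zero-neighbourhood of $\cE=C^k([0,1],\Gamma_c(\Lf(\cG)))$, the curves $\Evol(\gamma)$ exist and lie in $\cU$, and $\evol$ is smooth.
\end{proposition}

\begin{proof}
As in \cite{SW15}, we solve the equation
\begin{equation}\label{eq:ivp}
g'(t)=\ri{\gamma(t)}(g(t)),\qquad g(0)=1_x,
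\end{equation}
on $G$, or near the units if $\cG$ is local. Its right-hand side is $C^{k,\infty}$ in $(t,(g,\gamma))$ by \ref{set:facts} a). Choose locally finite sequences of compact sets with $C_i\subseteq K_i^\circ$ such that the $C_i^\circ$ cover $M$. In case b), choose them so that $\cG$ is trivial over each $K_i^\circ$. Let $\Omega_i$ be the set of those $(x,\gamma)\in K_i^\circ\times\cE$ for which \eqref{eq:ivp} has a solution on $[0,1]$ with $\beta(g(t))\in K_i^\circ$ for all $t$.

\emph{Claim: $\Omega_i$ is open, and the solution is unique and $C^{k+1,\infty}$ in $(t,(x,\gamma))$.} In case a) this is \ref{set:facts} c). In case b), the groupoid over $U=K_i^\circ$ is $U\times H\times U$, where $H$ is a vertex group, and its algebroid is $TU\times\Lf(H)$. Write $\gamma=(\gamma_1,\gamma_2)$ and $g=(y,q,x)$ accordingly. Then \eqref{eq:ivp} says that
\[
y'=\gamma_1(t)(y),\quad y(0)=x,\qquad q=\Evol\bigl(t\mapsto\gamma_2(t)(y(t))\bigr).
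\]
We apply \ref{set:facts} c) to the first equation. By the chain rule and \ref{set:facts} a), the curve $t\mapsto\gamma_2(t)(y(t))$ then depends smoothly on $(x,\gamma)$ as an element of $C^k([0,1],\Lf(H))$. For a $C^k$-regular group, the map $\Evol\colon C^k([0,1],\Lf(H))\to C^{k+1}([0,1],H)$ is smooth \cite[Theorem A]{GlReg}. This proves the claim.

The set $P_i=\{\gamma\mid C_i\times\{\gamma\}\subseteq\Omega_i\}$ is open, contains $0$ and is determined on $K_i$. So $P=\bigcap_iP_i$ is open by Lemma \ref{lem:loc} a). For $\gamma\in P$, the solutions define sections $c_\gamma(t)\in\Gamma(\alpha)$, which equal $1$ outside a compact set independent of $t$. The map $\gamma\mapsto c_\gamma(1)$ is almost local, so it is smooth by Proposition \ref{prop:sect} b).

We have $c_\gamma(t)=c_{\gamma^t}(1)$, where $\gamma^t(s)=t\gamma(ts)$. The space $\cE$ has a basis of open zero-neighbourhoods which are stable under all the maps $\gamma\mapsto\gamma^t$. So for $\gamma$ near $0$, the whole curve $c_\gamma$ lies in $\cU$ and in one chart. It is $C^{k+1}$ by \ref{set:facts} a). By \eqref{eq:related} and \eqref{eq:ivp}, its right logarithmic derivative is $\gamma$.
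\end{proof}

\begin{theorem}\label{thm:reg}
Under the assumptions of Proposition \ref{prop:evol}, every Lie group which is locally isomorphic to $\Bis(\cG)$ is $C^k$-regular.
\end{theorem}

\begin{proof}
This is the usual subdivision argument, cf.\ \cite[Proposition 1.3.10]{Da}. For $0\le j<n$ put $\gamma_{n,j}(t)=\frac1n\gamma(\frac{j+t}{n})$. Given $\gamma$, choose $n$ so large that all $\gamma_{n,j}$ lie in the neighbourhood from Proposition \ref{prop:evol}. The same $n$ works for all curves near $\gamma$. Right translates of the curves $\Evol(\gamma_{n,j})$ fit together to give $\Evol(\gamma)$, and $\evol(\gamma)=\evol(\gamma_{n,n-1})\cdots\evol(\gamma_{n,0})$ is smooth in $\gamma$.
\end{proof}

\begin{corollary}\label{cor:functor}
For a Lie algebroid $A\to M$ of finite rank, let $\Bis(A)$ be the universal covering group of the Lie group from Theorem \ref{thm:lie3}. It is $C^0$-regular, independent of all choices up to canonical isomorphism, and functorial for morphisms of Lie algebroids over $M$. If $A=\Lf(\cG)$ for a Lie groupoid $\cG$, then $\Bis(A)$ is the universal covering group of the identity component of $\Bis(\cG)$.
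\end{corollary}

\begin{proof}
Regularity follows from Theorem \ref{thm:reg}. The rest follows from \cite[Theorem 8.1]{Mil}: a continuous homomorphism from the Lie algebra of a connected, simply connected Lie group to that of a regular Lie group comes from a unique smooth group homomorphism.
\end{proof}

We finish by showing that local triviality cannot be omitted from Theorem \ref{C} b).

\begin{theorem}\label{thm:nonreg}
There is a Lie groupoid $\cG$ over $S^1$, modelled on a complete space, such that all vertex groups are nilpotent and $C^0$-regular, but $\Bis(\cG)$ is not regular.
\end{theorem}

\begin{proof}
By Golod's theorem \cite{Go}, there is a graded associative real algebra $R=\bigoplus_{n\ge1}R_n$, generated by the finite-dimensional space $R_1$, such that every element is nilpotent and every $R_n$ is non-zero. The finite-dimensional space $R_{\le d}$ is the union of the algebraic sets $\{r\mid r^l=0\}$. By Baire's theorem, one of them is the whole space, so $r^{l(d)}=0$ on $R_{\le d}$ for some $l(d)$. We give $R$ the finest locally convex topology, which is complete.

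\emph{The groupoid.} For $j\ge1$ choose a smooth function $f_j$ on $S^1=\R/\Z$ which is non-zero exactly on the interval $(0,\frac1{j+1})$. With $n_+=\max(n,0)$, put
\[
w_n=\prod_{j\ge1}f_j^{(n-j)_+},\qquad c_{m,n}=\prod_{j\ge1}f_j^{(m+n-j)_+-(m-j)_+-(n-j)_+}\qquad(m,n\ge1).
\]
The exponent of $f_j$ in $c_{m,n}$ is positive if $m+n>j$ and zero otherwise. We have $w_1=1$ and $w_mw_nc_{m,n}=w_{m+n}$. For $x\in S^1$ define a bilinear product on $R$ by
\[
r*_xr'=c_{m,n}(x)\,rr'\qquad(r\in R_m,\ r'\in R_n).
\]
If the numbers $f_j(x)$ are replaced by arbitrary non-zero reals, then dividing $R_n$ by $w_n$ is an isomorphism from this product to the original one. So in that case the product is associative, and $l(d)$-th powers vanish on $R_{\le d}$. These identities are polynomial in the numbers $f_j(x)$, so they hold for all $x$.

Thus $G=S^1\times R$ is a bundle of groups with product $r+r'+r*_xr'$ and inverse $\sum_{l\ge1}(-r)^{*_xl}$. On each $R_{\le d}$ these maps are polynomials with finite-dimensional range, whose coefficients are smooth in $x$. A map on a countable direct limit of finite-dimensional spaces is smooth if it is smooth on each of them \cite{GlDL}. So we obtain a Lie groupoid $\cG$, and $\Bis(\cG)=C^\infty(S^1,R)$.

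For each $x$, some $f_j(x)$ vanishes. Then all products of degree greater than $j$ vanish, so the algebra $(R,*_x)$ and the vertex group at $x$ are nilpotent. The evolution in this vertex group is
\[
\Evol(\gamma)(t)=\sum_{n\ge1}\ \int_{t\ge t_1\ge\dots\ge t_n\ge0}\gamma(t_1)*_x\dots*_x\gamma(t_n)\,dt_1\cdots dt_n.
\]
This is a finite sum of continuous polynomials in $\gamma\in C^0([0,1],R)$. Hence the vertex group is $C^0$-regular.

\emph{Failure of regularity.} For $\gamma\in C^\infty([0,1],R_1)$, let $S_n(\gamma)\in R_n$ be the $n$-th iterated integral above, with $t=1$ and with the original product of $R$. The continuous polynomial $S_n$ is not zero. To see this, choose $r_i\in R_1$ with $r_1\cdots r_n\neq0$, and bump functions $b_i$ of integral one whose supports lie in disjoint intervals in decreasing order. Then the coefficient of $s_1\cdots s_n$ in $S_n(\sum_is_ib_ir_i)$ is $r_1\cdots r_n$.

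So the zero set of each $S_n$ is closed and nowhere dense. By Baire's theorem, there is a $\gamma$ with $S_n(\gamma)\ne0$ for all $n$. Regard $\gamma$ as a curve of constant sections, and suppose that it has an evolution in $\Bis(\cG)$. The point evaluations are smooth homomorphisms to the vertex groups, so
\[
\evol(\gamma)(x)=\sum_{n\ge1}w_n(x)S_n(\gamma).
\]
No $w_n$ vanishes identically, so the image of this map lies in no $R_{\le d}$. But the image is compact, and every compact subset of $R$ lies in some $R_{\le d}$. This is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:period}}\label{sec:proof}

Let $z$ be central, and let $(\xi,\eta)$ be a homotopy with
\[
\xi(0,t)=0,\qquad\xi(1,t)=h'(t)z.
\]
We assume that $z\ne0$ and derive a contradiction. Let $\Phi=\Phi_{s,t}$ be as in Lemma \ref{lem:flow}. Then $\Phi=\id$ on the whole boundary of the square. This is clear for $t=0$ and for $s=0$. For $t=1$ it follows from Lemma \ref{lem:flow}, and for $s=1$ from $L_z=0$.

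By \ref{set:flow}, every $\Phi_{s,t}$ preserves $z$. So we may restrict all data to the non-empty open set $\{z\ne0\}$ and assume that $z$ vanishes nowhere. Compactness of supports will not be used again.

\medskip
\emph{Step 1: Basic forms.} Call $\mu\in\Omega(A)$ \emph{basic} if $i_z\mu=0$. Since $di_z+i_zd=L_z=0$, the basic forms are a subalgebra which is stable under $d$. Choose $\theta\in\Omega^1(A)$ with $\theta(z)=1$. Then $\omega=d\theta$ is closed and basic.

Because $A$ has finite rank, large powers of $\omega$ vanish. So there is a smallest $n\ge0$ such that
\begin{equation}\label{eq:minimal}
\omega^n=d\zeta\quad\text{for some basic form }\zeta.
\end{equation}
We have $n\ge1$, since $\omega^0=1$ is not exact. We shall show that $\omega^{n-1}$ also has a basic primitive.

\medskip
\emph{Step 2: Forms with parameters.} Let $\widehat\Omega$ be the graded algebra of forms of the product algebroid $T[0,1]^2\times A$. Its elements are the sums
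\[
\nu=\nu_0+ds\wedge\nu_1+dt\wedge\nu_2+ds\wedge dt\wedge\nu_3,
\]
where the $\nu_j\in\Omega(A)$ depend smoothly on $(s,t)$. Its differential is $\hat d=d+ds\wedge\partial_s+dt\wedge\partial_t$. We regard $\Omega(A)$ as a subalgebra. The contraction $i_z$ extends to $\widehat\Omega$ by $i_zds=i_zdt=0$, and it anticommutes with $\hat d$. So basic forms in $\widehat\Omega$ are again closed under products and under $\hat d$.

Put $I(\nu)=\int_0^1\!\int_0^1\nu_3\,ds\,dt\in\Omega(A)$. This sends basic forms to basic forms. Since $(\hat d\nu)_3=d\nu_3+\partial_s\nu_2-\partial_t\nu_1$, we have
\begin{equation}\label{eq:stokes}
I(\hat d\nu)=dI(\nu)\qquad\text{if }\nu_1=0\text{ for }t\in\{0,1\}\text{ and }\nu_2=0\text{ for }s\in\{0,1\}.
\end{equation}

\medskip
\emph{Step 3: The homotopy as a homomorphism.} Define $\Psi\colon\Omega(A)\to\widehat\Omega$ by
\[
\Psi\mu=\Phi^*\mu+ds\wedge\Phi^*i_\eta\mu+dt\wedge\Phi^*i_\xi\mu+ds\wedge dt\wedge\Phi^*i_\xi i_\eta\mu.
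\]
This is the pullback along the bundle map which sends $v\in A_x$ to $\Phi v$, and sends $\partial_s$ and $\partial_t$ to the values of $\eta$ and $\xi$ at the base point of $\Phi v$. So $\Psi$ is a homomorphism of graded algebras. It commutes with $i_z$, because $\Phi$ preserves $z$.

We claim that $\hat d\Psi=\Psi d$. It suffices to check this in degrees $0$ and $1$, which generate $\Omega(A)$. Recall that $\Phi^*$ commutes with $d$, that $\partial_s\Phi^*=\Phi^*L_\eta$, and that $\partial_t\Phi^*=\Phi^*L_\xi$. For a function $f$ we get
\[
\hat d\Psi f=\Phi^*df+ds\wedge\Phi^*L_\eta f+dt\wedge\Phi^*L_\xi f=\Psi df.
\]
For a $1$-form $\mu$ we get
\begin{align*}
\hat d\Psi\mu={}&\Phi^*d\mu+ds\wedge\Phi^*(L_\eta\mu-di_\eta\mu)+dt\wedge\Phi^*(L_\xi\mu-di_\xi\mu)\\
&+ds\wedge dt\wedge\Phi^*\bigl(a(\eta)(\mu(\xi))-a(\xi)(\mu(\eta))+\mu(\partial_s\xi-\partial_t\eta)\bigr).
\end{align*}
The first two parentheses are $i_\eta d\mu$ and $i_\xi d\mu$. By \eqref{eq:MC}, the last one is $d\mu(\eta,\xi)=i_\xi i_\eta d\mu$. This proves the claim.

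\medskip
\emph{Step 4: Lowering the power.} Put
\[
\epsilon=\Psi\theta-\theta-s\,h'(t)\,dt,\qquad u=h'(t)\,ds\wedge dt.
\]
The $1$-form $\epsilon$ is basic, since $i_z\Psi\theta=1=i_z\theta$. Its components behave as follows:
\begin{itemize}
\item $\epsilon_0=\Phi^*\theta-\theta$ vanishes on the boundary of the square;
\item $\epsilon_1=\Phi^*(\theta(\eta))$ vanishes for $t\in\{0,1\}$;
\item $\epsilon_2=\Phi^*(\theta(\xi))-s\,h'(t)$ vanishes for $s\in\{0,1\}$.
\end{itemize}
Consequently, $\epsilon\wedge\nu$ satisfies the boundary conditions in \eqref{eq:stokes} for every $\nu\in\widehat\Omega$. The form $\Psi\zeta$ satisfies them too. Indeed, $\eta=0$ for $t\in\{0,1\}$, the section $\xi$ is a multiple of $z$ for $s\in\{0,1\}$, and $\zeta$ is basic.

By Step 3 we have $\Psi\omega=\hat d\Psi\theta=\omega+u+\hat d\epsilon$. We apply $\Psi$ to \eqref{eq:minimal} and use $u^2=0$. This gives
\[
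\hat d\Psi\zeta=(\omega+u+\hat d\epsilon)^n=\omega^n+n\,u\wedge\omega^{n-1}+\hat d(\epsilon\wedge\nu),
\]
where
\[
\nu=\sum_{l=1}^n\binom nl(\hat d\epsilon)^{l-1}\wedge(\omega+u)^{n-l}
\]
is closed and basic. Now apply $I$. We have $I(\omega^n)=0$ and $I(u\wedge\omega^{n-1})=\omega^{n-1}$, so \eqref{eq:stokes} yields
\[
n\,\omega^{n-1}=d\,I(\Psi\zeta-\epsilon\wedge\nu).
\]
The form $I(\Psi\zeta-\epsilon\wedge\nu)$ is basic. This contradicts the minimality of $n$. Hence $z=0$. \qed

\appendix

\section{Calculus on spaces of compactly supported sections}\label{app}

Let $E\to M$ be a vector bundle with locally convex fibres. We give $\Gamma(E)$ the compact-open $C^\infty$-topology. The space $\Gamma_c(E)$ is the locally convex direct limit of the closed subspaces $\Gamma_K(E)$ of sections supported in a compact set $K$. This limit is strict, so every compact subset of $\Gamma_c(E)$ lies in some $\Gamma_K(E)$.

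\begin{setup}\label{set:facts}
A map on a product is $C^{k,l}$ if its iterated directional derivatives, of order at most $k$ in the first variable and at most $l$ in the second, exist and are continuous. We use the chain rules for such maps from \cite{AS}, and the following three results.
\begin{enumerate}
\item \emph{The exponential law} \cite{AS}. Let $L$ be a manifold and $S$ a finite-dimensional manifold, where either may also be a compact interval. Let $F$ be a locally convex space. A map $f\colon L\to C^l(S,F)$ is $C^k$ if and only if $f^\wedge$ is $C^{k,l}$. In local trivialisations, this shows that $f\colon L\to\Gamma(E)$ is $C^k$ if and only if $f^\wedge$ is $C^{k,\infty}$. In particular, the evaluation is smooth on $\Gamma(E)\times M$, and hence on $\Gamma_c(E)\times M$.
\item \emph{Direct sums} \cite[Proposition 7.1]{GlMeas}. Let $f_i\colon U_i\to F_i$, $i\in\N$, be smooth maps on open zero-neighbourhoods of locally convex spaces, with $f_i(0)=0$. Then $\bigoplus_if_i\colon\bigoplus_iU_i\to\bigoplus_iF_i$ is smooth. Countable locally convex direct sums carry the box topology, so $\bigoplus_iU_i$ is open.
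\item \emph{Differential equations with parameters} \cite[Section 5]{AS}. Consider $y'=f(t,y,q)$ on a Banach manifold, where $t\in[0,1]$, the parameter $q$ lies in a locally convex space, and $f$ is $C^{k,\infty}$ in $(t,(y,q))$. Then solutions are unique. The pairs $(y(0),q)$ whose solution exists on $[0,1]$ form an open set, and the solution is $C^{k+1,\infty}$ in $(t,(y(0),q))$.
\end{enumerate}
\end{setup}

\begin{setup}
The symbol $\cE$ denotes either $\Gamma_c(E)$ or $C^k([0,1],\Gamma_c(E))$, where $k<\infty$ or $M$ is compact. Restrictions and supports always refer to the variable in $M$. If $\chi_i\in C_c^\infty(M)$ is a sequence with locally finite supports, then
\begin{equation}\label{eq:cut}
\cE\to\bigoplus_i\cE,\qquad Y\mapsto(\chi_iY)_i,
\end{equation}
is continuous and linear. For $\Gamma_c(E)$ this holds because only finitely many components are non-zero on each $\Gamma_K(E)$. For curves it then follows from the identity $C^k([0,1],\bigoplus_iF_i)=\bigoplus_iC^k([0,1],F_i)$, which is immediate from the box topology if $k<\infty$. If $M$ is compact, only finitely many $\chi_i$ are non-zero.

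Let $P$ be a set of sections, possibly depending on time. A subset $P'\subseteq P$ is \emph{determined on $K$} if $X\in P'$, $Y\in P$ and $X|_K=Y|_K$ imply $Y\in P'$. A map $f$ from $P$ to a set of sections is \emph{almost local} if there are locally finite sequences of compact sets $C_i$ and $K_i$, with the interiors of the $C_i$ covering $M$, such that
\[
X|_{K_i}=Y|_{K_i}\quad\Longrightarrow\quad f(X)|_{C_i}=f(Y)|_{C_i}.
\]
\end{setup}

The next lemma is a variant of Gl\"ockner's smoothness theorem for almost local maps \cite{GlSec}.

\begin{lemma}\label{lem:loc}
Let $P\subseteq\cE$ be open.
\begin{enumerate}
\item Let $(K_i)$ be a locally finite sequence of compact sets. If each $P_i\subseteq P$ is open and determined on $K_i$, then $\bigcap_iP_i$ is open.
\item Let $p\colon N\to M$ be a submersion, and let $f\colon P\to\Gamma(p)$ be almost local with $f^\wedge$ smooth. Then $\{X\in P\mid f(X)(M)\subseteq O\}$ is open for every open set $O\subseteq N$.
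\item Let $F\to M$ be a vector bundle. If $f\colon P\to\Gamma_c(F)$ is almost local and $f^\wedge$ is smooth, then $f$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi_i\in C^\infty_c(M)$ with locally finite supports and $\chi_i=1$ on $K_i$.

a) Let $X_0\in\bigcap_iP_i$. By \eqref{eq:cut}, the $Y$ with $X_0+Y\in P$ and $X_0+\chi_iY\in P_i$ for all $i$ form an open zero-neighbourhood. For such $Y$, the element $X_0+Y$ agrees with $X_0+\chi_iY$ on $K_i$, so it lies in $P_i$.

b) The sets $P_i=\{X\in P\mid f(X)(C_i)\subseteq O\}$ are open by compactness of $C_i$, and they are determined on $K_i$. Apply a).

c) Fix $X_0\in P$ and a partition of unity $(\lambda_i)$ with $\supp\lambda_i\subseteq C_i$. The maps
\[
f_i\colon P-X_0\to\Gamma_{C_i}(F),\qquad f_i(Y)=\lambda_i\,\bigl(f(X_0+Y)-f(X_0)\bigr),
\]
are smooth by \ref{set:facts} a), and $f_i(0)=0$. On the open zero-neighbourhood where $Y$ and all $\chi_iY$ lie in $P-X_0$, almost locality gives
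\[
f(X_0+Y)-f(X_0)=\sum_if_i(\chi_iY).
\]
The right-hand side is the composite of \eqref{eq:cut}, the map $\bigoplus_if_i$, and the continuous linear summation map $\bigoplus_i\Gamma_{C_i}(F)\to\Gamma_c(F)$. It is smooth by \ref{set:facts} b).
\end{proof}

\end{document}
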